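# TRIVIALITY OF THE EQUIVARIANT BEREZIN DEFORMATION AND THE VON NEUMANN ALGEBRAS OF FUCHSIAN GROUPS

Claude

*Autonomous unpublished manuscript*

*Abstract.* Let $\mathcal A_t$, $t>1$, be the factors of Berezin's deformation of the upper half-plane modulo a lattice $\Gamma$. For $\Gamma=\mathrm{PSL}(2,\mathbb Z)$, Rădulescu showed that the derivative of the product is the coboundary of an unbounded Lindblad operator. He asked whether this operator integrates to unital multiplicative maps between the fibres. We show that its evolution is not conservative. By a different method we then prove that the deformation is trivial for every lattice: there are isomorphisms $\mathcal A_t\to L(\mathbb F_\infty)$ under which every symbol varies continuously in $t$. Along the way we show that every twisted group factor of a cocompact Fuchsian group is $L(\mathbb F_\infty)$. This settles the remaining cases of a problem of de la Harpe and Voiculescu.

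## INTRODUCTION

Let $\Gamma$ be a lattice in $\mathrm{PSL}(2,\mathbb R)$, and let $\mathcal A_t$ be the commutant of $\Gamma$ in the Bergman space of weight $t>1$. The symbol of an element of $\mathcal A_t$ is also the symbol of an element of $\mathcal A_s$ for every $s\ge t$. One therefore has a family of products $*_s$ and a Hochschild cocycle $\mathcal C_t(k,l)=\frac{d}{ds}(k*_sl)|_{s=t}$.

The main theorem of [Ra] (Theorem 4.6) says that, for $\Gamma=\mathrm{PSL}(2,\mathbb Z)$, the deformation is infinitesimally trivial:
$$\mathcal C_t(k,l)=\mathcal L_t(k*_tl)-\mathcal L_t(k)*_tl-k*_t\mathcal L_t(l),\qquad \mathcal L_t=\Lambda_t-\tfrac12\{T,\cdot\}.\tag{0.1}$$
This holds on a dense non-unital subalgebra. The construction needs $t>3$ and uses the modular form $\Delta$. It is argued in [Ra] that, if the master equation of $\mathcal L_t$ is conservative, one obtains unital multiplicative maps $\mathcal A_t\to\mathcal A_s$ with the Chapman–Kolmogorov property. Conservativity is left open there.

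We show that conservativity fails (Theorem 1.1). Nevertheless, such maps exist for all lattices and all $t>1$, they are defined on the whole algebra, and they are surjective.

**Main Theorem.** *For every lattice $\Gamma\subset\mathrm{PSL}(2,\mathbb R)$ there are $*$-isomorphisms $\Theta_t:\mathcal A_t\to L(\mathbb F_\infty)$, $t>1$, with the following property. For every $t_0>1$ and every symbol $k\in\mathcal A_{t_0}$, the map $t\mapsto\Theta_t(k)$ is $\|\cdot\|_2$-continuous on $[t_0,\infty)$.*

The isomorphisms $\Phi_{t,s}=\Theta_t^{-1}\Theta_s$ satisfy the Chapman–Kolmogorov condition. For all $k,l\in\mathcal A_t$ and $s\ge t$,
$$\Phi_{t,s}(k*_sl)=\Phi_{t,s}(k)*_t\Phi_{t,s}(l),\qquad \lim_{s\searrow t}\Phi_{t,s}(k)=k .$$
This is the integrated form of the coboundary equation (0.1). We prove continuity in $s$, not differentiability. In particular we do not claim a Lindblad primitive for cocompact groups, and there is no conflict with the obstructions of [Ra1], [Ra2].

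The fibres are amplifications of twisted group factors $L_\sigma(\Gamma)$. De la Harpe and Voiculescu [HV] asked whether $L(\Gamma)$ is always an interpolated free group factor, and noted that it is when $\Gamma$ is not cocompact. Shlyakhtenko [Sh1] proved this for cocompact groups of genus at least two, and for genus one with at least two cone points. His amalgam argument also accommodates a twist. He left open genus one with one cone point and all of genus zero, including the triangle groups. We prove that $L_\sigma(\Gamma)\cong L(\mathbb F_\infty)$ for every cocompact $\Gamma$ and every $\sigma$ (Theorem 5.2).

OpenAI [OA] proved that all interpolated free group factors are isomorphic. For non-cocompact $\Gamma$ this already makes the fibres abstractly isomorphic, and the new point in that case is continuity. In general, a bundle with isomorphic fibres need not be locally trivial [Mo].

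Several ideas come from elsewhere.

- Absorbing a free variable by flows built from $\ell^2$-cocycles, which barely move the generators but move a long word, is the strategy of [OA].
- The approximation criterion is from [Sh1], [Sh2], and the rotation of an element onto a semicircular variable is from [Sh2].
- Free diffusions attached to derivations appear in [DI], and the pinching in §4 is modelled on Popa's local quantization [Po].
- Forests in a planar dual graph are used in [CGMT], and braid invariance of free holonomies in [CDG].
- The convergence argument in §2 follows Yudovich's treatment of the Euler equation [Yu].

## DEFINITIONS

Let $d\nu_0=y^{-2}dx\,dy$ and $c_t=(t-1)/4\pi$. Let $H_t$ be the space of holomorphic functions in $L^2(\mathbb H,y^t\nu_0)$, with reproducing vectors $e_z$. It carries a projective representation $\pi_t$, and $\mathcal A_t=\pi_t(\Gamma)'$. If $F$ is a fundamental domain, then $\dim_\Gamma H_t=c_t\nu_0(F)$.

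The symbol of an operator $k$ is $k(\bar z,w)=\langle ke_z,e_w\rangle/\langle e_z,e_w\rangle$. For $s\ge t$ we regard $\mathcal A_t$ as a subspace of $\mathcal A_s$ by keeping symbols fixed [Ra, §1]. Put
$$d(\bar z,w)=\frac{(\operatorname{Im}z\,\operatorname{Im}w)^{1/2}}{(w-\bar z)/2i},\qquad |d|\le1 .$$

For $\sigma\in Z^2(\Gamma,\mathbb T)$, the algebra $L_\sigma(\Gamma)$ is generated by unitaries with $u_\gamma u_{\gamma'}=\sigma(\gamma,\gamma')u_{\gamma\gamma'}$ and $\tau(u_\gamma)=0$ for $\gamma\ne e$. Automorphisms of tracial algebras preserve the trace and carry the topology of pointwise $\|\cdot\|_2$-convergence. The letter $C$ denotes constants.

We use the following known facts.

**(F1)** [Dy] If $G$ is a non-amenable free product of finitely many cyclic groups, then $L(G)$ is an interpolated free group factor and $L(G)*L(\mathbb F_\infty)\cong L(\mathbb F_\infty)$. Such groups have $H^2(G,\mathbb R)=H^2(G,\mathbb T)=0$.

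**(F2)** [OA] Every interpolated free group factor is isomorphic to $L(\mathbb F_\infty)$. Our proof of the Main Theorem uses this only for non-cocompact lattices.

**(F3)** [Ra3] $L(\mathbb F_\infty)\bar\otimes B(\ell^2)$ has a continuous one-parameter automorphism group $\vartheta_r$ with $\operatorname{Tr}\circ\vartheta_r=e^r\operatorname{Tr}$.

**(F4)** [Vo] If $x_j$ are free, centred and selfadjoint, then $\|\sum a_jx_j\|\le3\sup\|x_j\|\,(\sum a_j^2)^{1/2}$ for real $a_j$.

**(F5)** [Sh3] Let $S_1,S_2,\dots$ be free standard semicircular elements, free from $M$, and let $\mathcal M=M\bar\otimes M^{op}$. Write $(a\otimes b)\#y=ayb$. Then $X\mapsto X\#S_i$ extends to an isometry on $L^2(\mathcal M)$. Call $X$ *real* if it is fixed by the antilinear automorphism $a\otimes b\mapsto b^*\otimes a^*$, that is, if $X\#S_i$ is selfadjoint. For a unitary matrix $U$ with real entries in $\mathcal M$, the map $S_i\mapsto\sum_jU_{ij}\#S_j$ extends to an automorphism fixing $M$.

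## §0. Outline of the paper

In Section 1, which is independent of the rest, we solve the master equation of $\mathcal L_t$.

In Section 2 we construct, for cocompact $\Gamma$, an equivariant flow of unitary connections on a tessellation of $\mathbb H$.

In Section 3 we use this flow twice. With nonzero flux it removes a relation of $\Gamma$, at the price of a free copy of $L(\mathbb Z)$. With zero flux it gives automorphisms.

In Section 4 we use these automorphisms to absorb the extra free variables.

In Section 5 we make the construction continuous in $t$.

## §1. The evolution generated by $\mathcal L_t$

In this section $\Gamma=\mathrm{PSL}(2,\mathbb Z)$. Let
$$\psi(\bar z,w)=\tfrac1{12}\ln\big[\overline{\Delta(z)}\Delta(w)((w-\bar z)/2i)^{12}\big],$$
with $\Delta$ scaled so that the $\Gamma$-invariant function $u(z)=-\psi(\bar z,z)$ is nonnegative. In (0.1), $\Lambda_s$ multiplies symbols by $\psi-c_s'/c_s$, and $T$ is the Toeplitz operator with symbol $-u$.

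Let $E_s\subset L^2=L^2(\mathbb H,\nu_0)$ consist of the square-integrable functions $fe^{-su/2}$ with $f$ holomorphic. Let $P_s$ be the projection onto $E_s$. Multiplication by $\Delta^{-s/12}e^{-su/2}$ identifies $H_s$ with $E_s$, where $\Gamma$ acts by translations. The functional $fe^{-su/2}\mapsto f(z)$ is represented by
$$\epsilon^s_z(w)=c_se^{-s\psi(\bar z,w)-su(w)/2}.$$

The product formula for $\Delta$ gives $|\psi(\bar z,w)|+u(w)\le C_z|d(\bar z,w)|^{-2}$. Also $|\epsilon_z^s|$ is proportional to $|d(\bar z,\cdot)|^s$, and $|d(\bar z,\cdot)|^r$ is integrable for $r>2$. Hence, for $s>3$, the path $\epsilon_z^s$ is $C^1$ in $L^2$ and $u\epsilon^s_z$ is continuous in $L^2$.

So the symbol of $\mathcal L_s(k)$ makes sense for every $k\in\mathcal A_s$. Since $\langle\epsilon^s_z,\epsilon^s_w\rangle=c_se^{-s\psi(\bar z,w)}$, the master equation $\partial_sk_s(\bar z,w)=\mathcal L_s(k_s)(\bar z,w)$ becomes
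$$\partial_s\langle k_s\epsilon_z^s,\epsilon_w^s\rangle=\tfrac12\langle k_sP_su\epsilon^s_z,\epsilon^s_w\rangle+\tfrac12\langle k_s\epsilon^s_z,P_su\epsilon^s_w\rangle.\tag{1.1}$$

**Theorem 1.1.** *For $s\ge t>3$ there are normal $*$-homomorphisms $\Phi^0_{s,t}:\mathcal A_t\to\mathcal A_s$, with $\Phi^0_{t,t}=\mathrm{Id}$ and $\Phi^0_{s,r}\Phi^0_{r,t}=\Phi^0_{s,t}$, such that $k_s=\Phi^0_{s,t}(k)$ solves (1.1) for every $k\in\mathcal A_t$. They satisfy*
$$\tau(\Phi^0_{s,t}(1))=\frac{t-1}{s-1}.$$
*The constant $1$ also solves (1.1). Thus uniqueness fails, and a minimal positive solution cannot be unital.*

*Proof.* Call a locally $H^1$ path $\xi_s$ in $L^2$ *horizontal* if $\xi_s\in E_s$ and $\dot\xi_s\perp E_s$ almost everywhere. Two horizontal paths have constant inner product.

By the dimension formula, $\bigcup_{r<s}e^{-(s-r)u/2}E_r$ is dense in $E_s$. So we can choose holomorphic functions $f_j$ and numbers $r_j$ with two properties:

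- $f_je^{-ru/2}\in L^2$ for some $r<r_j$;
- for each $s$, the vectors $f_je^{-su/2}$ with $r_j<s$ span a dense subspace of $E_s$.

Let $P^n_s$ be the projection onto the span of the vectors $f_je^{-su/2}$ with $j\le n$ and $r_j\le s$. Start from a vector $\xi_t$ in the range of some $P^n_t$, and solve $\dot\xi=-\frac12(1-P_s^n)u\xi$ with $\xi_s$ in the range of $P^n_s$. Between successive times $r_j$ this is a finite-dimensional linear equation for the coefficients of $\xi$. We have
$$\frac{d}{ds}\langle u\xi,\xi\rangle=-\|(1-P^n_s)u\xi\|^2=-4\|\dot\xi\|^2 .$$
Thus $\int\|\dot\xi\|^2ds\le\frac14\langle u\xi_t,\xi_t\rangle$, uniformly in $n$. A weak $H^1$ limit of these solutions lies in $E_s$, and its derivative is orthogonal to $f_je^{-su/2}$ for $s>r_j$. It is therefore horizontal.

We obtain isometries $V_{s,t}:E_t\to E_s$ such that $\xi_s=V_{s,t}\xi_t$ for every horizontal path. Consequently they commute with $\Gamma$, and $V_{s,r}V_{r,t}=V_{s,t}$. Put $\Phi^0_{s,t}(k)=V_{s,t}kV_{s,t}^*$. The trace of $\Phi^0_{s,t}(1)$ is $\dim_\Gamma E_t/\dim_\Gamma E_s=(t-1)/(s-1)$.

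Differentiating $\langle f_je^{-su/2},\epsilon_z^s\rangle=f_j(z)$ gives $P_s\dot\epsilon^s_z=\frac12P_su\epsilon^s_z$. This is (1.1) for $k_s=1$. Pairing with horizontal paths, it also gives
$$V_{s,t}^*\epsilon^s_z=\epsilon^t_z+\tfrac12\int_t^sV_{r,t}^*P_ru\epsilon^r_z\,dr ,$$
and (1.1) follows for $\Phi^0_{s,t}(k)$. ∎

*Remark.* The same loss of trace appears in [Ra2], through polar parts of intertwiners and a statement on deficiency indices. Theorem 1.1 adds an evolution that solves the master equation.

## §2. A flow of connections on the Dirichlet tessellation

In Sections 2–4 the lattice $\Gamma$ is cocompact. Fix $p\in\mathbb H$ with trivial stabilizer, and let $F$ be its Dirichlet polygon. The translates $c=\gamma F$ are the *cells*, and $p_c=\gamma p$ is the *centre* of $c$. The group permutes the cells freely, though it may fix vertices and reverse edges.

A *disc* is a finite union of cells homeomorphic to a closed disc. Discs exhaust $\mathbb H$: take the cells meeting an open ball and fill in the holes.

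Let $m$ be the visual probability measure on $\partial\mathbb H$ seen from $p$, and let $y_\xi(c)\,dm(\xi)$ be the one seen from $p_c$. If $\xi$ is moved to $\infty$, the *height* $y_\xi(c)$ is proportional to $\operatorname{Im}p_c$. We discard the countably many $\xi$ for which two cells have equal height.

Given $\xi$, let $c^+$ be the highest cell sharing an edge with $c$. The sequence $c,c^+,c^{++},\dots$ is the *string* of $c$. If it reaches $c_1$ after $n$ steps, then $c$ is a *descendant* of $c_1$ of *generation* $n\ge0$.

**Lemma 2.1.** *There is $\kappa>0$ such that, uniformly in $\xi$, $c$ and $n$:*

(a) *for $r>1$, the sum of $y_\xi(c')^r$ over the descendants $c'$ of $c$ of generation $\ge n$ is at most $C_re^{-\kappa(r-1)n}y_\xi(c)^r$;*

(b) *the sum of $y_\xi(c')$ over the descendants of generation $\le n$ is at most $C(n+1)y_\xi(c)$;*

(c) *the string of $c$ stays within bounded distance of the ray from $p_c$ to $\xi$.*

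*Proof.* The ray leaves the compact polygon $c$. So $\xi$ lies strictly beyond the bisector of $p_c$ and some neighbouring centre, and that neighbour is higher than $c$. Compactness of the circle and equivariance give $e^\kappa\le y_\xi(c^+)/y_\xi(c)\le C$.

Normalize $\xi=\infty$ and $p_c=i$. One step changes the real part by at most $C$ times the height. Hence the centres of all descendants lie in a box $|x|\le C$, $y\le1$, which gives (c).

At most $Ce^l$ centres in this box have height in $[e^{-l-1},e^{-l}]$. Generation $n$ has heights between $C^{-n}$ and $e^{-\kappa n}$. Summing over $l$ gives (a) and (b). ∎

**Definition 2.2.** A *connection* on a disc, or on $\mathbb H$, consists of the following data in a tracial von Neumann algebra:

- unitaries $A(e)$ for the oriented edges, with $A(\bar e)=A(e)^*$, extended multiplicatively to edge paths;
- selfadjoint elements $h(c,v)$ for the vertices $v$ of each cell $c$;
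- real numbers $\epsilon_c$.

We require $h(c,v)=A(e)h(c,v')A(e)^*$ for each edge $e$ of $c$ from $v$ to $v'$. We also require that the holonomy of the clockwise boundary of $c$, based at $v$, be $e^{i\epsilon_ch(c,v)}$. The elements $A(e)$ and $h(c,v)$ are the *variables*.

For an edge path $\lambda$ ending at a vertex $v$ of $c$, put $h(\lambda)=A(\lambda)h(c,v)A(\lambda)^*$. The 1-skeleton is a deformation retract of the complement of the centres. So $h(\lambda)$ is also defined for any arc $\lambda$ from a vertex to $p_c$ that avoids the other centres. The *lasso* that follows $\lambda$, circles $p_c$ clockwise and returns has holonomy $e^{i\epsilon_ch(\lambda)}$.

A *fan* is a finite family of simple such arcs, ending at distinct centres and disjoint except for a common initial vertex. Fix a centred, compactly supported probability measure $\mu$. A connection is *free* if, for every fan, the elements $h(\lambda)$ are free and have law $\mu$.

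**Lemma 2.3.** *On a disc it suffices to check freeness for one fan that starts on the boundary and reaches every centre.*

*Proof.* The base point of any fan can be slid to a given boundary vertex. This conjugates all the $h(\lambda)$ by one unitary. The fan can then be completed to reach every centre.

Any two complete fans at a boundary point are related, up to isotopy, by elementary braid moves [AGV, Ch. 2]. Such a move replaces one element $h(\lambda')$ by its conjugate under $e^{\pm i\epsilon h(\lambda)}$, where $\lambda$ is another arc of the fan. This preserves freeness and laws. ∎

Fix $\xi$. Orient the edge $e(c)$ between $c$ and $c^+$ from left to right, as seen when passing from $c$ to $c^+$. Let $v(c)$ be its left endpoint. Let $\ell(c)$ be the counterclockwise path in $\partial c^+$ from $v(c^+)$ to $v(c)$. It is the left side of the passage through $c^+$.

Let $c_0,\dots,c_j$ be a string, stopped at its first exit from a disc $D$. Put
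$$H_0=h(c_0,v(c_0)),\qquad H_k=\operatorname{Ad}A(\ell(c_{k-1}))\,H_{k-1}.$$
The *move* of time $s\in\mathbb R$ along this string makes three changes:

1. it replaces $A(e(c_k))$ by $e^{isH_k}A(e(c_k))$, for $0\le k\le j$;
2. for $k\ge1$ and $v\in\ell(c_{k-1})$, it conjugates $h(c_k,v)$ by the transport of $e^{isH_{k-1}}$ to $v$ along $\ell(c_{k-1})$;
3. it adds $s$ to $\epsilon_{c_0}$.

**Lemma 2.4.** *These moves form the flow of a polynomial vector field, and they preserve free connections on $D$.*

*Proof.* The paths $\ell(c_k)$ contain no edge crossed by the string, so the $H_k$ do not change. This gives the first assertion.

The holonomy of $c_0$ at $v(c_0)$ is multiplied by $e^{isH_0}$. For $k\ge1$, consider the boundary loop of $c_k$ based on the right of the string. The two inserted factors cancel, so its holonomy is unchanged. Change 2 restores covariance on the left. Hence the result is a connection.

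Draw the string as a simple arc from $p_{c_0}$ to $\partial D$, with the centres $p_{c_k}$, $k\ge1$, on its right. Choose a complete fan at $v(c_j)$ that does not cross this arc. Its arcs are homotopic to products of uncrossed edges and of boundary loops of the $c_k$, $k\ge1$, based on the right. They can be taken to end at unchanged variables $h(c,v)$. So none of the $h(\lambda)$ changes, and Lemma 2.3 applies. ∎

We now average these vector fields. Fix a real function $\phi\in L^\infty(\partial\mathbb H)$ and put $w_\xi(\gamma F)=\phi(\gamma^{-1}\xi)y_\xi(\gamma F)$. The family of signed measures $w_\xi(c)\,dm(\xi)$ is $\Gamma$-equivariant, and each has total mass $\int\phi\,dm$. On a disc, define recursively
$$Z_\xi(c)=w_\xi(c)h(c,v(c))+\sum_{c'^+=c}\operatorname{Ad}A(\ell(c'))\,Z_\xi(c'),\tag{2.1}$$
where only cells of the disc occur. Sum over $c$ the vector field of the string of $c$, integrated against $w_\xi(c)\,dm(\xi)$. The resulting system is
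$$\begin{aligned}\dot A(e)&=i\int\Big(\sum_{e(c)=e}Z_\xi(c)A(e)-\sum_{e(c)=\bar e}A(e)Z_\xi(c)\Big)dm(\xi),\\ \dot h(c,v)&=i\int\sum_{c'^+=c,\ v\in\ell(c')}\big[Z_\xi(c')^v,h(c,v)\big]\,dm(\xi),\qquad \dot\epsilon_c=\int\phi\,dm .\end{aligned}\tag{2.2}$$
Here $Z_\xi(c')^v$ is the transport of $Z_\xi(c')$ to $v$ along $\ell(c')$.

**Lemma 2.5.** *For a free connection on $\mathbb H$, the series obtained by unfolding (2.1) converges in norm. For free connections on a disc or on $\mathbb H$, the right sides of (2.2) are bounded by a constant $C$.*

*Suppose two free connections are defined, and differ in norm by at most $\eta$, on all variables within distance $C(n+1)$ of a variable $x$. Then the two right sides for $x$ differ by at most*
$$C(n+1)\eta+Ce^{-\kappa n/2}.\tag{2.3}$$

*Proof.* Unfolding (2.1) gives $Z_\xi(c)=\sum w_\xi(c')h(\lambda_{c'})$. The sum is over descendants $c'$, and $\lambda_{c'}$ runs from $v(c)$ back along the left side of the string of $c'$.

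Any finite set of these arcs can be drawn as a fan. Indeed, slit each cell from its centre to its exit edge. Then join the incoming strands, in nested order, to the part of the exit edge on the left of the slit.

Let $Z^n_\xi(c)$ be the sum over generations $\le n$. By (F4) and Lemma 2.1(a),
$$\|Z^n_\xi(c)\|\le Cy_\xi(c),\qquad \|Z_\xi(c)-Z^n_\xi(c)\|\le Ce^{-\kappa n/2}y_\xi(c).\tag{2.4}$$

Let $\delta_n(c)$ be the norm of the difference between the two values of $Z^n_\xi(c)$. The paths $\ell(c')$ have bounded length. So (2.1) and (2.4) give
$$\delta_n(c)\le C\eta\,y_\xi(c)+\sum_{c'^+=c}\big(C\eta\,y_\xi(c')+\delta_{n-1}(c')\big).$$
Iterating, and using Lemma 2.1(b), we get $\delta_n(c)\le C(n+1)\eta\,y_\xi(c)$.

Each integrand in (2.2) is a sum of boundedly many monomials of bounded degree. Each monomial contains exactly one factor $Z_\xi(c)$, with $c$ among boundedly many cells near $x$. Since $\int y_\xi(c)\,dm=1$, the assertions follow. ∎

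Let $B$ be generated by free elements $S_c$ of law $\mu$, one for each cell. Let $\mathrm{sh}_\gamma(S_c)=S_{\gamma c}$. Fix a vertex $v_0$.

**Proposition 2.6.** *The system (2.2) on $\mathbb H$ has a solution $(A_s,h_s)$, $s\in\mathbb R$, consisting of free connections in $B$, with $A_0=1$, $h_0(c,v)=S_c$ and $\epsilon_c=s\int\phi\,dm$. It is equivariant:*
$$A_s(\gamma e)=\mathrm{sh}_\gamma A_s(e),\qquad h_s(\gamma c,\gamma v)=\mathrm{sh}_\gamma h_s(c,v).$$
*For every $s$, the elements $h_s(\lambda)$, with $\lambda$ an edge path from $v_0$, generate $B$.*

*Proof.* On a disc there are finitely many stopped strings. So (2.2) is a finite real linear combination of the vector fields of Lemma 2.4. Their flows preserve the set of free connections, which is norm closed and has bounded variables. By the Lie–Trotter formula, (2.2) has a global solution consisting of free connections.

Take an exhaustion by discs, and let $x_k(s)$ be the value of the variable $x$ in the $k$-th solution. Put
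$$\eta(s)=\sup_x\ \limsup_{k,l\to\infty}\|x_k(s)-x_l(s)\|.$$
Suppose $\eta(s_0)=0$. By (2.3) and Fatou's lemma, for every $n$,
$$\eta(s)\le\Big|\int_{s_0}^s\big(C(n+1)\eta(r)+Ce^{-\kappa n/2}\big)dr\Big|.$$
Gronwall's inequality gives $\eta(s)\le Ce^{C(n+1)|s-s_0|-\kappa n/2}$. Letting $n\to\infty$, we see that $\eta$ vanishes on an interval of fixed length around $s_0$. Hence $\eta\equiv0$.

The limit is a free connection, and it solves (2.2) by (2.3). The same Gronwall argument proves uniqueness: two free solutions acting on one Hilbert space that agree at one time agree at all times. Equivariance follows, since the system is $\Gamma$-invariant.

Let $B_s$ be the algebra generated by the $h_s(\lambda)$. It contains the holonomies of all loops at $v_0$, because these loops are products of lassos.

Fix $s_0$. Choose paths $\lambda_v$ from $v_0$ to each vertex $v$, with $\lambda_{v_0}$ trivial, and put $G_v=A_{s_0}(\lambda_v)$. The time-independent gauge transformation
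$$A_s(e)\mapsto G_vA_s(e)G_{v'}^*\quad(e\text{ from }v\text{ to }v'),\qquad h_s(c,v)\mapsto G_vh_s(c,v)G_v^*$$
gives another free solution with the same elements $h_s(\lambda)$. At time $s_0$ all its variables lie in $B_{s_0}$. By uniqueness, this solution is fixed under conjugation by every unitary of the commutant $B_{s_0}'$. Hence $B_s\subset B_{s_0}$ for all $s$ and $s_0$. So $B_s=B_0=B$. ∎

## §3. Removing a relation, and a family of automorphisms

In this section we apply Proposition 2.6 with two choices of $\phi$. Let $M=L_\sigma(\Gamma)$, and let $S$ be free from $M$ with law $\mu$. With $S_{\gamma F}=u_\gamma Su_\gamma^*$, the algebra $M*W^*(S)$ is the twisted crossed product $B\rtimes_\sigma\Gamma$. The connections of §2 do not depend on $\sigma$.

Let $\tilde\Gamma$ be the group of pairs $(\gamma,\lambda)$, where $\lambda$ is a homotopy class of paths in the 1-skeleton from $v_0$ to $\gamma v_0$. The product is $(\gamma,\lambda)(\gamma',\lambda')=(\gamma\gamma',\lambda\cdot\gamma\lambda')$. This is the fundamental group of the orbifold $\mathbb H/\Gamma$ with one point removed. It is therefore a non-amenable free product of finitely many cyclic groups. Let $\tilde\sigma$ be the pullback of $\sigma$ to $\tilde\Gamma$.

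**Theorem 3.1.** *Take $\phi=1$ and $\mu$ uniform on $[-\pi,\pi]$. Then $u_{(\gamma,\lambda)}\mapsto A_1(\lambda)u_\gamma$ extends to an isomorphism*
$$L_{\tilde\sigma}(\tilde\Gamma)\cong L_\sigma(\Gamma)*L(\mathbb Z).$$

*Proof.* By equivariance the formula defines a $\tilde\sigma$-representation. The trace of $A_1(\lambda)u_\gamma$ vanishes when $\gamma\ne e$.

Let $\gamma=e$, and let $\lambda$ be a nontrivial loop contained in a disc $D$. The lassos of a complete fan freely generate the fundamental group of the 1-skeleton of $D$. Since $\epsilon_c=1$, their holonomies are free Haar unitaries. So $\tau(A_1(\lambda))=0$.

The map therefore extends to a trace-preserving embedding. Each $h_1(\lambda)$ is the argument of the holonomy of its lasso. By Proposition 2.6 the range contains $B$, and then it contains every $u_\gamma$. ∎

From now on $\mu$ is the standard semicircle law and $\phi=1_I/m(I)-1_{I'}/m(I')$, where $I,I'$ are disjoint closed arcs of positive length. Then $\epsilon_c\equiv0$, so $A_s(\lambda)$ depends only on the endpoints of $\lambda$. Write $A_s(\gamma)$ for the holonomy from $v_0$ to $\gamma v_0$. Write $S_c(s)$ for $h_s(\lambda)$, where $\lambda$ is any path from $v_0$ to $c$.

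For an edge path $\lambda$, let $n_\xi(\lambda,c)$ be the algebraic number of times it crosses the string of $c$ from left to right. Put
$$b(\lambda)(g)=\int w_\xi(gF)\,n_\xi(\lambda,gF)\,dm(\xi),\qquad g\in\Gamma .$$
Minkowski's inequality and Lemma 2.1(a) give $b(\lambda)\in\ell^{4/3}(\Gamma)$.

For a loop, $n_\xi(\lambda,c)$ is a winding number, independent of $\xi$. Since $\int\phi\,dm=0$, it follows that $b(\lambda)=0$. So paths from $v_0$ to $\gamma v_0$ define a real cocycle $b:\Gamma\to\ell^{4/3}(\Gamma)$ for left translation. Put
$$\partial u_\gamma=i\sum_gb(\gamma)(g)\,u_g\otimes u_g^*u_\gamma\in L^2(\mathcal M),$$
and extend $\partial$ linearly.

**Proposition 3.2.** *There is a continuous path $\beta_s$ of automorphisms of $M*W^*(S)$, with $\beta_0=\mathrm{Id}$ and $\beta_s(u_\gamma)=A_s(\gamma)u_\gamma$. As $s\to0$,*
$$\beta_s(u_\gamma)=u_\gamma+s\,\partial u_\gamma\#S+o(s),\qquad \tau(A_s(\gamma))=1-\tfrac12s^2\|b(\gamma)\|_2^2+o(s^2).\tag{3.1}$$

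*Proof.* The $S_c(s)$ are free semicircular generators of $B$. So $S_c\mapsto S_c(s)$ is an automorphism of $B$. By equivariance, $A_s(\gamma)u_\gamma$ is a $\sigma$-representation that conjugates $S_c(s)$ to $S_{\gamma c}(s)$. Hence the automorphism extends to the crossed product.

By (2.2), $\dot A_s(\gamma)=iX_sA_s(\gamma)$, where $X_s=\sum_gb(\gamma)(g)S_{gF}(s)$. By (F4), $X_s$ is norm continuous. This gives the first expansion. Since $\tau(X_s)=0$,
$$\frac d{ds}\tau(A_s(\gamma))=i\tau\big(X_s(A_s(\gamma)-1)\big)=-s\|b(\gamma)\|_2^2+o(s),$$
which gives the second. ∎

Below, $\|\cdot\|_4$ denotes the noncommutative $L^4$ norm. Young's inequality gives $\|f\|_{L^4(L\Gamma)}\le\|f\|_{\ell^{4/3}}$.

**Lemma 3.3.** *There are $g_r\in\Gamma$ with $\|b(g_r)\|_2\to\infty$ and $\|b(g_r)\|_4\le C\|b(g_r)\|_2$.*

*Proof.* We first show that $b$ is not a coboundary. Choose $\zeta$ and $\zeta'$ in the two components of $\partial\mathbb H\setminus(I\cup I')$. For $\xi\in I$ and $\xi'\in I'$, the two strings of $F$ together form a curve from $\xi'$ to $\xi$. By Lemma 2.1(c), these curves avoid fixed neighbourhoods of $\zeta$ and $\zeta'$.

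If $\gamma v_0$ is near $\zeta$ and $\gamma'v_0$ is near $\zeta'$, a path between them crosses all these curves with the same algebraic number $\pm1$. Averaging gives $|b(\gamma)(e)-b(\gamma')(e)|=1$. But if $b(\gamma)=\gamma f-f$ with $f\in\ell^2$, then $b(\gamma)(e)$ converges as $\gamma\to\infty$.

Let $P$ be the averaging operator of a finite symmetric generating set. By non-amenability and interpolation, $\|P\|<1$ on $\ell^{4/3}$. Let $\bar b$ be the average of $b$ over the generators, and put $f=(1-P)^{-1}\bar b$. The cocycle $b'(\gamma)=b(\gamma)+\gamma f-f$ is nonzero and has average zero on the generators.

Evaluating $b'$ along the simple random walk gives a martingale $X_n$. Its increments are bounded in $L^4$, and $\mathbb E\|X_n\|_2^2=an$ with $a>0$. Expand the fourth power. The terms linear in the last increment have mean zero, so Hölder's inequality gives
$$\mathbb E\|X_n\|_4^4\le\mathbb E\|X_{n-1}\|_4^4+C\big(1+\mathbb E\|X_{n-1}\|_4^2\big).$$
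Hence $\mathbb E\|X_n\|_4^4\le Cn^2$.

The event $\|X_n\|_4^4>Kn^2$ contributes at most $Cn/\sqrt K$ to $\mathbb E\|X_n\|_2^2$. So for a large fixed $K$, some outcome satisfies both $\|X_n\|_4^4\le Kn^2$ and $\|X_n\|_2^2\ge an/2$. Since $b-b'$ is bounded in $L^4$, the lemma follows. ∎

## §4. Absorption of free semicircular variables

In this section $M=L_\sigma(\Gamma)$ and $Q=M*W^*(S_1,S_2,\dots)$, with $S_i$ free standard semicircular elements.

For a finite set $\mathcal F\subset M$, an *$(\mathcal F,\varepsilon)$-isotopy* is a continuous path in $\operatorname{Aut}Q$ that starts at the identity and moves each element of $\mathcal F$ by less than $\varepsilon$ in $\|\cdot\|_2$ at all times. Isotopies can be composed, and the tolerances add.

**Theorem 4.1.** *For all finite sets $\mathcal F\subset M$ and $\mathcal E\subset Q$, and all $\varepsilon>0$, there is an $(\mathcal F,\varepsilon)$-isotopy whose endpoint $\alpha$ satisfies $\operatorname{dist}_2(y,\alpha(M))<\varepsilon$ for every $y\in\mathcal E$.*

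We divide the proof into two lemmas. First we fix some notation.

Let $V\in\mathcal M$ be a real partial isometry, and let $T,T'$ be two members of a free semicircular generating family over $M$. Apply (F5) to the path $\exp\big(\frac{\pi s}2\big(\begin{smallmatrix}0&V\\-V^*&0\end{smallmatrix}\big)\big)$, $0\le s\le1$. This gives a path of automorphisms that fix $M$ and the other generators. Its endpoint $O_V(T,T')$ acts by
$$T\mapsto(1-VV^*)\#T+V\#T',\qquad T'\mapsto-V^*\#T+(1-V^*V)\#T'.\tag{4.1}$$

Take $g_r$ from Lemma 3.3. Choose a selfadjoint $z_r$ in the span of $u_{g_r}$ and $u_{g_r}^*$, with $\|z_r\|_2=1$ and $\|z_r\|\le\sqrt2$. Put
$$R_r=\|b(g_r)\|_2^2,\qquad \Xi_r=\partial z_r,\qquad W_r=\Xi_r\Xi_r^*/R_r-1 .$$
By (3.1), $\Xi_r$ is real. The unitaries $u_g\otimes u_g^*$ generate a copy of $L(\Gamma)$, so $\|\Xi_r\|_2^2=R_r$ and $\|\Xi_r\|_4\le CR_r^{1/2}$. Thus $W_r$ has trace zero and is bounded in $L^2(\mathcal M)$.

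The element $W_r$ need not be small. We make it small by cutting it into blocks.

**Lemma 4.2.** *Let $\varepsilon>0$. There are $n>\varepsilon^{-2}$ and projections $q_1,\dots,q_n\in M$, of trace $1/n$ and with sum $1$, with the following property. Put $\Pi_{ij}=q_i\otimes q_j+q_j\otimes q_i$ for $i<j$. Along a subsequence, the limits $w_{ij}=\lim_r\|\Pi_{ij}W_r\Pi_{ij}\|_2$ exist, and $\sum_{i<j}w_{ij}^2\le\varepsilon^2$.*

*Proof.* Let $a_1,\dots,a_L$ freely generate a subgroup of $\Gamma$. The unitaries $U_l=\operatorname{Ad}(u_{a_l}\otimes u_{a_l})$ on $L^2(\mathcal M)\ominus\mathbb C$ define a representation of $\mathbb F_L$. It permutes the lines spanned by the $u_g\otimes u_{g'}$ with $(g,g')\ne(e,e)$.

Centralizers of nontrivial elements of $\Gamma$ are cyclic, so the stabilizers of these lines are cyclic. The representation is therefore weakly contained in the regular one. By [AO], $\|L^{-1}\sum_lU_l^j\|\le2/\sqrt L$ for $j\ne0$. Consequently, for every $J$ and every $W\perp1$, some $l$ satisfies
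$$\Big\|J^{-1}\sum_{j<J}U_l^jW\Big\|_2^2\le\big(J^{-1}+2L^{-1/2}\big)\|W\|_2^2 .$$

Let $q_i$ be the spectral projections of the Haar unitary $u_{a_l}$ for $n$ equal arcs. Put $W'=\sum\Pi_{ij}W\Pi_{ij}$. On each $\Pi_{ij}$, the unitary $u_{a_l}\otimes u_{a_l}$ is within $2\pi/n$ of a scalar. So $\|U_lW'-W'\|_2\le(4\pi/n)\|W'\|_2$. Since $\|W'\|_2^2=\langle W,W'\rangle$, we obtain
$$\|W'\|_2\le\big((J^{-1}+2L^{-1/2})^{1/2}+4\pi J/n\big)\|W\|_2 .$$

Choose $J$ and $L$ large, and then $n$ large. Apply this to $W=W_r$, and pass to a subsequence on which $l$ is constant and the limits exist. ∎

Fix these projections and an integer $k$. The elements $\Pi_{ij}\#S_\nu$, with $i<j$ and $\nu\le k$, are called *targets*.

**Lemma 4.3.** *Let $y=\Pi_{ij}\#S_\nu$ be a target, $\mathcal F\subset M$ a finite set, and $\delta>0$. There are an $(\mathcal F,\delta)$-isotopy with endpoint $\alpha$ and an element $x=\Pi_{ij}\#x\in M$ such that*
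$$\|\alpha(x)-y\|_2\le w_{ij}+\delta,$$
*and such that $\alpha$ moves every other target by at most $\delta$.*

*Proof.* Write $\Pi=\Pi_{ij}$ and $w=w_{ij}$, and drop the index $r$. Fix $K>0$. For an integer $N$, put
$$\eta=(K/RN)^{1/2},\qquad \varrho=e^{-R\eta^2/2}.$$
In this proof $o(1)$ refers to letting first $N\to\infty$ and then $r\to\infty$.

Let $X=\Pi\Xi=|X^*|V^*$ be the polar decomposition. The partial isometry $V$ is real, because $X$ is. The inequality $|\sqrt a-1|\le|a-1|$, applied in the corner of $\Pi$, gives
$$\big\|R^{-1/2}|X^*|-\Pi\big\|_2\le\|\Pi W\Pi\|_2 .\tag{4.2}$$

Choose $2N$ distinct generators $T_1,T_1',\dots,T_N,T_N'$ among $S_{k+1},S_{k+2},\dots$. Let $\beta^j_\eta$ be the automorphism of Proposition 3.2 for the variable $T_j$, extended by the identity on the other generators. Put
$$\theta_j=O_V(T_j,T_j')\,\beta^j_\eta,\qquad \alpha_j=\theta_1\cdots\theta_j,\qquad Q_j=W^*(M,T_1,T_1',\dots,T_j,T_j').$$
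The automorphism $\alpha_{j-1}$ preserves $Q_{j-1}$ and fixes $T_j$ and $T_j'$.

*The displacement of $M$.* By freeness, $E_{Q_{j-1}}\theta_j(u_\gamma)=\tau(A_\eta(\gamma))u_\gamma$. Hence $\tau(u_\gamma^*\alpha_j(u_\gamma))=\tau(A_\eta(\gamma))^j$. By (3.1),
$$\limsup_{N\to\infty}\ \max_{j\le N}\|\alpha_j(u_\gamma)-u_\gamma\|_2^2\le K\|b(\gamma)\|_2^2/R .$$
So each fixed element of $M$ is moved by $o(1)$, uniformly in $j$. In particular,
$$\max_j\|\alpha_j(\Pi)-\Pi\|_4=o(1).\tag{4.3}$$

Join $\alpha_{j-1}$ to $\alpha_j$ using the paths that define $\beta^j_\eta$ and $O_V$. The rotations fix $M$, and $\eta\to0$. So the resulting path is an $(\mathcal F,o(1))$-isotopy.

*The motion of $z$.* Put $Y_j=O_V(T_j,T_j')(\Xi\#T_j)$. By (4.1),
$$Y_j=\Xi(1-VV^*)\#T_j+\Xi V\#T_j',\qquad \Pi\#Y_j=|X^*|\#T_j' .$$
By (3.1),
$$\theta_j(z)=\varrho z+\eta Y_j+\rho+\rho_j .$$
Here $\rho\in M$ has 2-norm $o(\eta^2)$, and $\rho_j$ has 2-norm $o(\eta)$, as $N\to\infty$ with $r$ fixed. The vectors $Y_j$ and $\rho_j$ lie in $L^2(Q_j)\ominus L^2(Q_{j-1})$, and $\alpha_{j-1}$ preserves this space.

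Iterate the last formula. The terms $\rho$ are summed by the triangle inequality and the terms $\rho_j$ by orthogonality. Since $N\eta^2=K/R$, we get
$$\alpha_N(z)=e^{-K/2}z+\eta\sum_{j=1}^N\varrho^{N-j}\alpha_{j-1}(Y_j)+o(1).$$

The isometry in (F5), for coefficients in $Q_{j-1}$, together with Hölder's inequality and (4.3), gives
$$\big\|\Pi\#\alpha_{j-1}(Y_j)-\alpha_{j-1}(\Pi\#Y_j)\big\|_2\le2\|\Pi-\alpha_{j-1}(\Pi)\|_4\|\Xi\|_4=o(1)R^{1/2}.$$
Using (4.2) and (4.3) again,
$$\big\|\Pi\#\alpha_{j-1}(Y_j)-R^{1/2}\,\Pi\#T_j'\big\|_2\le R^{1/2}(w+o(1)).$$
These differences are orthogonal for different $j$. Moreover $\sum_jR\eta^2\varrho^{2(N-j)}\to1-e^{-K}$.

Let $T$ be the normalization of $\sum_j\varrho^{N-j}T_j'$, and put $x=\Pi\#z$. Since $z$ is bounded and the $q_i$ move by $o(1)$, we have $\alpha_N(x)=\Pi\#\alpha_N(z)+o(1)$. Therefore
$$\|\alpha_N(x)-\Pi\#T\|_2\le w+2e^{-K/2}+o(1).$$

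*The last rotation.* After a scalar orthogonal change of the $T_j'$, the element $T$ is one of the free generators. The automorphism $O=O_\Pi(T,S_\nu)$ sends $\Pi\#T$ to $y$, and it fixes $M$ and all other targets. The automorphism $\alpha_N$ fixes $S_1,\dots,S_k$, so by (4.3) it moves the targets by $o(1)$. Take $\alpha=O\alpha_N$, choosing $K$, then $r$, then $N$ large. ∎

*Proof of Theorem 4.1.* Approximate the elements of $\mathcal E$ by polynomials in $S_1,\dots,S_k$ and finitely many elements of $M$, which we add to $\mathcal F$. Conditional expectations give bounded approximants. So it suffices, for arbitrary $\mathcal F$ and $\varepsilon$, to obtain $\operatorname{dist}_2(S_\nu,\alpha(M))<3\varepsilon$ for all $\nu\le k$.

Apply Lemma 4.2. Then apply Lemma 4.3 to each target in turn, with a very small $\delta$. At each step, add the $q_i$ and the previously obtained elements $x$ to $\mathcal F$. Let $\alpha$ be the composition of the resulting automorphisms, with the first one on the left.

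Later factors almost fix the earlier elements $x$, and earlier factors almost fix the later targets. So for each $\nu$ we have elements $x_{ij}=\Pi_{ij}\#x_{ij}$ of $M$ with
$$\|\alpha(x_{ij})-\alpha(\Pi_{ij})\#S_\nu\|_2\le w_{ij}+O(\delta).$$
These differences lie in the ranges of the mutually orthogonal projections $\alpha(\Pi_{ij})$. Also $S_\nu-\sum\Pi_{ij}\#S_\nu=\sum q_iS_\nu q_i$ has 2-norm $n^{-1/2}<\varepsilon$. Hence
$$\Big\|\alpha\Big(\sum_{i<j}x_{ij}\Big)-S_\nu\Big\|_2\le2\varepsilon+O(\delta).\qquad∎$$

## §5. Trivialization of the deformation

In this section we first prove a version with a parameter of the approximation criterion of [Sh1], [Sh2]. This is where the isotopies are needed.

**Lemma 5.1.** *Let $Q$ be a separable tracial von Neumann algebra with subalgebras $N_t$, $t\in\mathbb R$. Let $x_1,x_2,\dots:\mathbb R\to Q$ be $\|\cdot\|_2$-continuous maps whose values at $t$ span a dense subspace of $N_t$. Suppose each inclusion $N_t\subset Q$ satisfies the conclusion of Theorem 4.1. Then there are isomorphisms $\Theta_t:N_t\to Q$ such that every map $t\mapsto\Theta_t(x_i(t))$ is continuous.*

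*Proof.* A *section* is a finite combination of the $x_i$ with continuous scalar coefficients. Fix a compact interval $I$, a finite set $\mathcal F$ of sections, a finite set $\mathcal E$ of continuous maps $I\to Q$, and $\varepsilon>0$.

Call $\alpha$ *good at $t$* if it moves $\mathcal F(t)$ by less than $\varepsilon$, and each element of $\mathcal E(t)$ is at distance less than $\varepsilon$ from $\alpha(N_t)$. This is an open condition on $(t,\alpha)$. We claim that there is a continuous path $\alpha_t$, $t\in I$, with $\alpha_t$ good at $t$.

Let $\mathcal G_t$ be the set of good endpoints of $(\mathcal F(t),\varepsilon/2)$-isotopies. It is nonempty, and each of its elements belongs to $\mathcal G_{t'}$ for $t'$ near $t$.

Let $\alpha,\alpha'\in\mathcal G_t$. Join them through the identity by a path $\pi_s$ that moves $\mathcal F(t)$ by less than $\varepsilon/2$. The set $\bigcup_s\pi_s^{-1}\mathcal E(t)$ is compact. By hypothesis there is an $(\mathcal F(t),\varepsilon/2)$-isotopy $\iota_s$ with two further properties:

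- each element of this compact set is at distance less than $\varepsilon$ from $\iota_1(N_t)$;
- $\iota_s$ moves the finitely many approximants used by $\alpha$ and $\alpha'$ so little that $\alpha\iota_s$ and $\alpha'\iota_s$ stay good.

Then the three paths $\alpha\iota_s$, $\pi_s\iota_1$ and $\alpha'\iota_{1-s}$ join $\alpha$ to $\alpha'$ through automorphisms that are good at $t$. By compactness they are good at all nearby parameters.

Now divide $I$ into intervals on each of which a single automorphism lies in every $\mathcal G_t$. Insert the connecting paths in small neighbourhoods of the division points. This proves the claim.

Let $(y_i)$ be dense in $Q$, and put $\Theta^0_t=\mathrm{Id}$. At step $n$, apply the claim with $I=[-n,n]$, $\varepsilon=2^{-n}$ and $\mathcal E(t)=\{(\Theta^{n-1}_t)^{-1}y_i:i\le n\}$. Let $\mathcal F$ consist of $x_1,\dots,x_n$ and all sections selected at earlier steps. Extend $\alpha_t$ to be constant on each side of $I$, and put $\Theta_t^n=\Theta_t^{n-1}\alpha_t$. Using a partition of unity, select sections $x_{n,i}$ with
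$$\|\Theta_t^n(x_{n,i}(t))-y_i\|_2<2^{-n}\qquad(t\in I,\ i\le n).$$

The maps $\Theta^n_t(x_i(t))$ converge locally uniformly in $t$. So $\Theta^n_t|_{N_t}$ converges pointwise to a trace-preserving embedding $\Theta_t$ with the required continuity. For large $n$ we have $\|\Theta_t(x_{n,i}(t))-y_i\|_2\le2^{1-n}$. Hence $\Theta_t$ is onto. ∎

**Theorem 5.2.** *Let $\Gamma$ be a lattice in $\mathrm{PSL}(2,\mathbb R)$.*

(a) *For every $\sigma\in Z^2(\Gamma,\mathbb T)$, we have $L_\sigma(\Gamma)\cong L(\mathbb F_\infty)$.*

(b) *Let $\omega$ be a real 2-cocycle and $M_t=L_{e^{it\omega}}(\Gamma)$. There are isomorphisms $M_t\to L(\mathbb F_\infty)$ under which each $u_\gamma$ has a $\|\cdot\|_2$-continuous image.*

*Proof.* If $\Gamma$ is not cocompact, it is a free product of cyclic groups. Then $\sigma$ and $\omega$ are coboundaries, and both assertions follow from (F1) and (F2).

Let $\Gamma$ be cocompact, and put $Q=L(\tilde\Gamma)*L(\mathbb F_\infty)$. By (F1), $Q\cong L(\mathbb F_\infty)$ and $\tilde\sigma$ is a coboundary. Theorem 3.1 therefore identifies $Q$ with $L_\sigma(\Gamma)*L(\mathbb F_\infty)$. Theorem 4.1 and Lemma 5.1, for a constant family, give (a).

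For (b), write the pullback of $\omega$ to $\tilde\Gamma$ as $\chi(x)+\chi(x')-\chi(xx')$, with $\chi$ real. Theorem 3.1 gives isomorphisms
$$J_t:L(\tilde\Gamma)\to M_t*L(\mathbb Z),\qquad J_t(u_{(\gamma,\lambda)})=e^{-it\chi(\gamma,\lambda)}A_1(\lambda)u_\gamma .$$
The unitaries $A_1(\lambda)$ do not depend on $t$. So the $J_t$ form a strongly continuous family of unitaries $\ell^2\tilde\Gamma\to L^2(B)\otimes\ell^2\Gamma$, and the same holds for their inverses. Thus $J_t^{-1}(u_\gamma)$ is continuous in $t$. Apply Lemma 5.1 to $N_t=J_t^{-1}(M_t)\subset Q$. ∎

Together with (F2), part (a) answers the question of [HV] affirmatively in all the cases left open in [Sh1].

*Proof of the Main Theorem.* Embed $H_t$ in $L^2(\mathbb H,\nu_0)$ by $f\mapsto y^{t/2}f$. Then $\pi_t(\gamma)$ extends to the whole space as a translation multiplied by $e^{it\theta_\gamma}$. Here $\theta_\gamma$ is, up to sign, a fixed branch of the argument of the automorphy factor, with $\theta_e=0$.

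The unitaries
$$\ell^2\Gamma\otimes L^2(F)\to L^2(\mathbb H,\nu_0),\qquad \delta_\gamma\otimes\xi\mapsto\pi_t(\gamma)\xi,$$
are strongly continuous in $t$. They identify the commutant of $\pi_t(\Gamma)$ with $M_t\bar\otimes B(L^2F)$. The algebra $M_t$ is generated by twisted right translations, and has the form in Theorem 5.2(b) for a fixed real cocycle $\omega$. The factor $\mathcal A_t$ is the corner cut by the projection onto $H_t$, which has trace $c_t\nu_0(F)$.

A symbol $k\in\mathcal A_{t_0}$ acts at parameter $t\ge t_0$ with kernel $c_t\,k(\bar z,w)\,d(\bar z,w)^t$. The $L^2$ norm of this operator in the commutant is the $L^2$ norm of its kernel on $F\times\mathbb H$. Since $|d|\le1$, dominated convergence shows that the kernel is continuous in $t$ in this norm. Hence the Fourier coefficients of the operator vary continuously in $\ell^2\Gamma\otimes L^2(F\times F)$.

Apply the isomorphisms of Theorem 5.2(b), followed by $\vartheta_{r(t)}$ from (F3), where $e^{-r(t)}=c_t\nu_0(F)$. This identifies $\mathcal A_t$ with a corner $p_t\mathcal Np_t$ of the fixed algebra $\mathcal N=L(\mathbb F_\infty)\bar\otimes B(\ell^2)$, with $\operatorname{Tr}p_t=1$. Each symbol $k$ becomes an $L^2$-continuous path $k_t$. Taking $k=1$ shows that $p_t$ is continuous.

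It remains to straighten the projections $p_t$. As in [FV], we use Michael's theorem [Mi, Theorem 1.2]. It states that a lower semicontinuous map from an interval to the nonempty closed subsets of a complete metric space has a continuous selection, provided its values are path connected and equi-locally path connected.

Let $p=1\otimes e_{11}$, and put
$$\mathcal V_t=\{v\in\mathcal N:v^*v=p,\ vv^*=p_t\}\subset L^2(\mathcal N).$$
These sets are nonempty and closed. If $v,v'\in\mathcal V_t$, write $v^*v'=e^{ia}$ in $p\mathcal Np$, with $a=a^*$ and $\|a\|\le\pi$. The path $ve^{isa}$ joins $v$ to $v'$ and stays within $\|v-v'\|_2$ of $v$. The polar decomposition of $p_{t'}p_t$ gives a partial isometry from $p_t$ to $p_{t'}$ within $\|p_t-p_{t'}\|_2$ of $p_t$. This proves lower semicontinuity.

Let $v_t$ be a continuous selection. The isomorphisms
$$\Theta_t:\mathcal A_t\cong p_t\mathcal Np_t\to p\mathcal Np=L(\mathbb F_\infty),\qquad x\mapsto v_t^*xv_t,$$
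send each symbol $k$ to the continuous path $v_t^*k_tv_t$. ∎

## REFERENCES

[AO] C. Akemann, P. Ostrand, *Computing norms in group C\*-algebras*, Amer. J. Math. **98** (1976), 1015–1047.

[AGV] V. Arnold, S. Gusein-Zade, A. Varchenko, *Singularities of Differentiable Maps*, Vol. II, Birkhäuser, 1988.

[CDG] G. Cébron, A. Dahlqvist, F. Gabriel, *The generalized master fields*, J. Geom. Phys. **119** (2017).

[CGMT] C. Conley, D. Gaboriau, A. Marks, R. Tucker-Drob, *One-ended spanning subforests and treeability of groups*, arXiv:2104.07431.

[DI] Y. Dabrowski, A. Ioana, *Unbounded derivations, free dilations, and indecomposability results for II₁ factors*, Trans. Amer. Math. Soc. **368** (2016).

[Dy] K. Dykema, *Free products of hyperfinite von Neumann algebras and free dimension*, Duke Math. J. **69** (1993), 97–119.

[FV] I. Farah, A. Vaccaro, *Continuous selection of unitaries in II₁ factors*, arXiv:2501.01272.

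[HV] P. de la Harpe, D. Voiculescu, *A problem on the II₁-factors of Fuchsian groups*, Astérisque **232** (1995), 155–158.

[Mi] E. Michael, *Continuous selections II*, Ann. of Math. **64** (1956), 562–580.

[Mo] K. Mommaerts, *A non-locally trivial W\*-bundle with fixed factorial fibres*, arXiv:2606.12134.

[OA] OpenAI, *An isomorphism of the free group factors*, preprint, September 2026, github.com/openai/math.

[Po] S. Popa, *Classification of amenable subfactors of type II*, Acta Math. **172** (1994), 163–255.

[Ra] F. Rădulescu, *Non-commutative Markov processes in free group factors, related to Berezin's quantization and automorphic forms*, arXiv:math/9912033.

[Ra1] F. Rădulescu, *The Γ-equivariant form of the Berezin quantization of the upper half plane*, Mem. Amer. Math. Soc. **133** (1998), no. 630.

[Ra2] F. Rădulescu, *On unbounded, non-trivial Hochschild cohomology in finite von Neumann algebras and higher order Berezin's quantization*, arXiv:1309.1377.

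[Ra3] F. Rădulescu, *A one-parameter group of automorphisms of $L(\mathbb F_\infty)\otimes B(H)$ scaling the trace*, C. R. Acad. Sci. Paris **314** (1992), 1027–1032.

[Sh1] D. Shlyakhtenko, *On the II₁ factors of Fuchsian groups*, arXiv:2609.11074.

[Sh2] D. Shlyakhtenko, *On the isomorphism of semicircular algebras*, arXiv:2610.19590.

[Sh3] D. Shlyakhtenko, *A-valued semicircular systems*, J. Funct. Anal. **166** (1999), 1–47.

[Vo] D. Voiculescu, *Addition of certain non-commuting random variables*, J. Funct. Anal. **66** (1986), 323–346.

[Yu] V. Yudovich, *Non-stationary flow of an ideal incompressible liquid*, Zh. Vychisl. Mat. Mat. Fiz. **3** (1963), 1032–1066.
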